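\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathcal{S}^{2\times 2}_0}
\newcommand{\vr}{\varrho}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vg}{{\bf g}}
\newcommand{\Div}{{\rm div}_{\vx}}
\newcommand{\Grad}{\nabla_{\vx}}
\newcommand{\dx}{\,{\rm d}\vx}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\DC}{C^\infty_{\rm c}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of non-uniqueness for the two-shock Riemann problem for the full Euler system in 2D}
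\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Al Baba, Klingenberg, Kreml, M\'acha and Markfelder proved that the 2D Riemann problem for an ideal gas with specific heat $c_v>\frac12$ has infinitely many bounded admissible weak solutions whenever its 1D self-similar solution contains two shocks. We give a short proof of this theorem, which works for every $c_v>0$. We prescribe the mean velocity and the total normal stress between the shocks. The two shocks then decouple, each remaining unknown is given by a linear equation, and the subsolution condition follows from the monotonicity of one explicit function. The same formulas yield the second theorem of these authors, on solutions with a single wedge. A proof of the underlying convex integration lemma is included.

\tableofcontents

\section{Introduction}

The motion of an ideal gas in the plane is governed by the full Euler system
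\begin{equation}\label{eq:euler}
\begin{split}
\partial_t \vr + \Div (\vr\vv) &= 0, \\
\partial_t (\vr\vv) + \Div(\vr\vv\otimes \vv)+\Grad p &= 0, \\
\partial_t \Big(\tfrac12\vr|\vv|^2 + c_vp\Big) + \Div \Big[\Big(\tfrac12\vr|\vv|^2 + (c_v+1)p\Big)\vv\Big] &= 0.
\end{split}
\end{equation}
Here $\vr>0$ is the density, $p>0$ the pressure and $\vv=(v_1,v_2)$ the velocity. They depend on $t\geq0$ and $\vx=(x_1,x_2)\in\R^2$. The specific heat $c_v$ is a positive constant. A weak solution is called admissible if it obeys the entropy inequality
\begin{equation}\label{eq:entropy}
\partial_t(\vr s) + \Div(\vr s\vv) \geq 0,\qquad s=s(\vr,p)=c_v\log p-(c_v+1)\log\vr .
\end{equation}
We prescribe Riemann data whose velocity is normal to the initial discontinuity,
\begin{equation}\label{eq:Riemann}
(\vr,\vv,p)(0,\vx)=
\begin{cases}
(\vr_-,(0,v_-),p_-) & \text{if }x_2<0, \\
(\vr_+,(0,v_+),p_+) & \text{if }x_2>0,
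\end{cases}
\end{equation}
with constants $\vr_\pm,p_\pm>0$ and $v_\pm\in\R$.

That admissibility does not restore uniqueness in several space dimensions was discovered by De Lellis and Sz\'ekelyhidi \cite{DLSz1,DLSz2}. Inspired by Sz\'ekelyhidi's work on vortex sheets \cite{sz}, Chiodaroli, De Lellis and Kreml \cite{CDK} introduced piecewise constant \emph{fan subsolutions} for the isentropic Riemann problem. Chiodaroli and Kreml \cite{CK} used them to prove non-uniqueness when the self-similar solution has two shocks, and Klingenberg and Markfelder \cite{KM} showed that one shock suffices.

For the full system, solutions made of rarefaction waves alone are unique \cite{Chen,FKV}. Non-uniqueness in the case of two shocks is the main theorem of Al Baba, Klingenberg, Kreml, M\'acha and Markfelder \cite{AKKMM}, see also the monograph \cite{Mar}. The case of one shock was settled in \cite{KKMM}. Both results assume $c_v>\frac12$. The construction of \cite{AKKMM} was recently used in \cite{CFKM} to show that the self-similar solution need not maximize the entropy production rate.

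Our aim is a simpler proof of the results of \cite{AKKMM}. The original argument perturbs the two intermediate densities of the self-similar solution. This couples the two shocks. The three interface speeds have to be found from a quadratic equation whose leading coefficient may vanish, and their limits have to be identified before the subsolution inequalities can be examined. We prescribe instead the mean velocity $\beta$ between the shocks and the total normal stress $P$, which is the pressure plus the normal Reynolds stress. These are the quantities shared by the two sides of a contact discontinuity, so each shock can be treated on its own. If $\beta$ keeps its classical value and $P$ is lowered slightly, the energy balance leaves a surplus behind each shock. This surplus becomes the kinetic energy of the oscillations. The argument needs no case distinction, no change of frame and no restriction on $c_v$.

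Several ingredients come from earlier work. The reduction to fan subsolutions is that of \cite{CDK,AKKMM}. The idea of perturbing the self-similar solution, lowering its pressure and relying on its strict entropy production is from \cite{AKKMM}. Our Reynolds stresses $b$ and $a$ are, up to a factor $\vr$, the unknowns $\varepsilon_1$ and $\varepsilon_2$ of \cite{CK} and \cite[Section 6]{AKKMM}. Writing jump conditions in terms of mass flux and specific volume is classical \cite{CF}. Our contribution is the choice of parameters and the resulting arguments in Sections \ref{s:proofA} and \ref{s:proofB}.

Section \ref{s:1D} lists the textbook facts on shocks that we use, and Section \ref{s:main} states the two theorems. In Section \ref{s:exis} we reduce them to explicit inequalities, which are verified in Sections \ref{s:proofA} and \ref{s:proofB}. The convex integration lemma, which \cite{AKKMM} and \cite{KKMM} quote from \cite{CDK}, is proved in Section \ref{s:ci}. A reader who accepts that lemma can stop after Section \ref{s:proofB}.

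\section{The 1D Riemann solution}\label{s:1D}

By the \emph{1D Riemann solution} we mean the classical self-similar solution of \eqref{eq:euler}--\eqref{eq:Riemann}, which depends only on $x_2/t$ and has $v_1=0$. We need only the following standard properties, see \cite[Chapter 18]{Smoller}.

\begin{propo}\label{prop:standard}
Suppose that the 1D Riemann solution consists of a 1-shock, a 3-shock and possibly a contact discontinuity. Then its intermediate states have the form $(\vr_{M\pm},(0,v_M),p_M)$ with $\vr_{M\pm}>0$. Each is related to the adjacent state $(\vr_\pm,(0,v_\pm),p_\pm)$ by the Rankine--Hugoniot conditions, and
\begin{equation}\label{eq:standard}
v_+<v_M<v_-,\qquad p_M>\max\{p_-,p_+\},\qquad s(\vr_{M\pm},p_M)>s(\vr_\pm,p_\pm).
\end{equation}
\end{propo}

Since the strictness of the last inequality matters, we recall the reason for it. With $q=p_M/p_\pm>1$ and $\kappa=2c_v+1$, the Hugoniot relation reads $\vr_{M\pm}/\vr_\pm=(\kappa q+1)/(q+\kappa)$. The jump of $s$ is therefore a function of $q$ which vanishes at $q=1$ and has the derivative $c_v\kappa(q-1)^2/[q(q+\kappa)(\kappa q+1)]$, positive for $q>1$.

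\section{Main results}\label{s:main}

We say that $\partial_tf+\Div\vg=0$ (respectively $\geq0$) holds \emph{weakly} with initial value $f^0$ if
\[
\int_0^\infty\!\!\int_{\R^2}\big(f\,\partial_t\varphi+\vg\cdot\Grad\varphi\big)\dx\dt+\int_{\R^2}f^0\varphi(0,\cdot)\dx=0\qquad(\text{respectively }\leq0)
\]
for all (respectively all non-negative) $\varphi\in\DC([0,\infty)\times\R^2)$. The next two definitions agree with those of \cite{AKKMM}.

\begin{definition}
An \emph{admissible weak solution} of \eqref{eq:euler}--\eqref{eq:Riemann} is a triple $(\vr,\vv,p)\in L^\infty((0,\infty)\times\R^2)$ with $\vr,p>0$ for which \eqref{eq:euler} and \eqref{eq:entropy} hold weakly, with the initial values determined by \eqref{eq:Riemann}.
\end{definition}

\begin{definition}\label{d:fan}
Let $N\in\{1,2\}$. Speeds $\mu_0<\dots<\mu_N$ determine an \emph{$N$-fan partition} of $(0,\infty)\times\R^2$ into the outer regions $\Omega_-=\{x_2<\mu_0t\}$, $\Omega_+=\{x_2>\mu_Nt\}$ and the wedges
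\[
\Omega_i=\{\mu_{i-1}t<x_2<\mu_it\},\qquad 1\leq i\leq N.
\]
An \emph{$N$-fan solution} is an admissible weak solution which, for some such partition, equals $(\vr_\pm,(0,v_\pm),p_\pm)$ in $\Omega_\pm$ and has $\vr$, $p$ and $|\vv|^2$ a.e.\ constant in each wedge.
\end{definition}

For $c_v>\frac12$ the first theorem is the main result \cite[Theorem 3.5]{AKKMM}. The second is \cite[Theorem 3.6]{AKKMM}.

\begin{theorem}\label{t:A}
Let $c_v>0$. If the 1D Riemann solution for the data \eqref{eq:Riemann} consists of a 1-shock and a 3-shock, with or without a contact discontinuity between them, then \eqref{eq:euler}--\eqref{eq:Riemann} has infinitely many $2$-fan solutions.
\end{theorem}

\begin{theorem}\label{t:B}
Let $c_v,\vr_\pm,p_\pm>0$ and $V\in\R$. There is $U\in\R$, depending only on these numbers, such that \eqref{eq:euler}--\eqref{eq:Riemann} has infinitely many $1$-fan solutions in each of the following situations:
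\begin{itemize}
\item[(i)] $v_-=V$, $v_+<U$, and either $\vr_-<\vr_+$, or $\vr_-=\vr_+$ and $p_->p_+$;
\item[(ii)] $v_+=V$, $v_->U$, and either $\vr_->\vr_+$, or $\vr_-=\vr_+$ and $p_-<p_+$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:galileo}
In \cite[Section 5.1]{AKKMM} the problem is first reduced to $v_M=0$ by a Galilean transformation. Such a transformation preserves admissible weak solutions, but after transforming back it is $|\vv-(0,v_M)|$, and not necessarily $|\vv|$, that is constant in the wedges. We work in the given frame and obtain $2$-fan solutions in the exact sense of Definition \ref{d:fan} for every $v_M$.
\end{remark}

\section{Existence of infinitely many solutions}\label{s:exis}

A subsolution describes a mean flow with velocity $(0,\beta)$ and Reynolds stress $\diag(a,b)$.

\begin{definition}\label{d:sub}
An \emph{admissible $N$-fan subsolution} is a quintuple of functions $(\vr,\beta,p,a,b)$, constant on each set of an $N$-fan partition, with the following properties.
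\begin{enumerate}
\item It equals $(\vr_\pm,v_\pm,p_\pm,0,0)$ in $\Omega_\pm$, and $\vr,p,a,b>0$ in the wedges.
\item With $E=\frac12(\vr\beta^2+a+b)+c_vp$ and $s=s(\vr,p)$, the relations
\begin{equation}\label{eq:sub}
\begin{aligned}
\partial_t\vr+\partial_2(\vr\beta)&=0, &\qquad \partial_t(\vr\beta)+\partial_2(\vr\beta^2+p+b)&=0,\\
\partial_tE+\partial_2\big((E+p)\beta\big)&=0, & \partial_t(\vr s)+\partial_2(\vr s\beta)&\geq0
\end{aligned}
\end{equation}
hold weakly, with the initial values $(\vr_\pm,v_\pm,p_\pm,0,0)$ for $\pm x_2>0$.
\end{enumerate}
\end{definition}

\subsection{A sufficient condition for non-uniqueness}

\begin{theorem}\label{t:cond}
If there is an admissible $N$-fan subsolution, then \eqref{eq:euler}--\eqref{eq:Riemann} has infinitely many $N$-fan solutions.
\end{theorem}

The oscillations are supplied by the following form of \cite[Lemma 3.7]{CDK}, which we prove in Section \ref{s:ci}. We write $\Sz$ for the symmetric trace-free $2\times2$ matrices.

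\begin{propo}\label{prop:ci}
Let $\Omega\subset\R\times\R^2$ be open and non-empty, let $\til\vv\in\R^2$, and let $\til R$ be a symmetric positive definite $2\times2$ matrix. There are infinitely many $z=(\vw,W)\in L^\infty(\R\times\R^2;\R^2\times\Sz)$ which vanish outside $\Omega$ and satisfy
\begin{gather}
\Div\vw=0,\qquad\partial_t\vw+\Div W=0\qquad\text{in }\mathcal D'(\R\times\R^2),\label{eq:lin}\\
(\til\vv+\vw)\otimes(\til\vv+\vw)=\til\vv\otimes\til\vv+\til R+W\qquad\text{a.e.\ in }\Omega.\label{eq:nonlin}
\end{gather}
\end{propo}

\begin{proof}[Proof of Theorem \ref{t:cond}]
An index $i$ denotes the value in the wedge $\Omega_i$. Take $(\vw_i,W_i)$ from Proposition \ref{prop:ci} with $\Omega=\Omega_i$, $\til\vv=(0,\beta_i)$ and $\til R=\diag(a_i,b_i)/\vr_i$. Put $\vv=(0,\beta)+\sum_i\vw_i$. By \eqref{eq:nonlin},
\[
\vr\vv\otimes\vv+p\,\mathbb I=\diag(p+a,\ \vr\beta^2+p+b)+\sum_i\vr_iW_i\qquad\text{a.e.}
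\]
Taking the trace gives $\vr|\vv|^2=\vr\beta^2+a+b$. Hence $|\vv|^2$ is constant in each wedge and $\frac12\vr|\vv|^2+c_vp=E$. Moreover
\[
f\vv=(0,f\beta)+\sum_if_i\vw_i\qquad\text{for }f=\vr,\ E+p,\ \vr s.
\]
Insert these expressions into the weak form of \eqref{eq:euler} and \eqref{eq:entropy}. The terms with $\vw_i$ and $W_i$ drop out by \eqref{eq:lin}. This is also true for test functions that do not vanish at $t=0$, because \eqref{eq:lin} holds on all of $\R\times\R^2$. The entry $p+a$ contributes nothing, as it does not depend on $x_1$. What remains is \eqref{eq:sub}, so $(\vr,\vv,p)$ is an $N$-fan solution. Since $\vw_i$ determines $W_i$ through \eqref{eq:nonlin}, we obtain infinitely many different velocities.
\end{proof}

\subsection{The algebraic equations and inequalities}

On either side of an interface $x_2=\mu t$ let $m=\vr(\beta-\mu)$ denote the mass flux. Subtracting $\mu$ times each density in \eqref{eq:sub} from its flux gives the four quantities
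\begin{equation}\label{eq:RH}
m,\qquad m\beta+p+b,\qquad m\,\frac E\vr+p\beta,\qquad ms .
\end{equation}
Thus \eqref{eq:sub} holds if and only if, at every interface, the first three are continuous (the Rankine--Hugoniot conditions) and the fourth does not decrease in the direction of increasing $x_2$.

We solve the Rankine--Hugoniot conditions at the two outer interfaces. Below, $\tau_\pm$ is the specific volume in the wedge adjacent to $\Omega_\pm$, and
\begin{equation}\label{eq:notation}
P=p+b,\qquad u_\pm=v_\pm-\beta,\qquad m_\pm=\frac{P-p_\pm}{u_\pm},\qquad h_\pm=\frac{u_\pm^2}2+(c_v+1)\frac{p_\pm}{\vr_\pm}.
\end{equation}

\begin{lemma}\label{l:RH}
Fix one of the two signs, and let $\tau_\pm>0$, $\beta\neq v_\pm$ and $P\neq p_\pm$. The constant states $(1/\tau_\pm,\beta,p,a_\pm,b)$ and $(\vr_\pm,v_\pm,p_\pm,0,0)$ satisfy the Rankine--Hugoniot conditions for some speed $\mu$ if and only if
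\begin{gather}
\tau_\pm=\frac1{\vr_\pm}-\frac{u_\pm^2}{P-p_\pm},\label{eq:tau}\\
\tau_\pm\Big(\frac{a_\pm+b}2+c_vp+p_\pm\Big)=h_\pm+\frac{\beta b}{m_\pm}.\label{eq:a}
\end{gather}
In that case $m=m_\pm$ and $\mu=\beta-m_\pm\tau_\pm$.
\end{lemma}

\begin{proof}
The first condition says that $\mu=\beta-m\tau_\pm=v_\pm-m/\vr_\pm$ for some $m$, that is, $u_\pm=m(1/\vr_\pm-\tau_\pm)$. The second says that $mu_\pm=P-p_\pm$. Together they are equivalent to $m=m_\pm$ and \eqref{eq:tau}. The third, divided by $m$, reads
\[
\tau_\pm\Big(\frac{a_\pm+b}2+c_vp\Big)=\frac{u_\pm^2}2+\beta u_\pm+c_v\frac{p_\pm}{\vr_\pm}+\frac{p_\pm v_\pm-p\beta}m .
\]
This is \eqref{eq:a}, because the first two conditions give
\[
\frac{p_\pm v_\pm-p\beta}m=\frac{p_\pm u_\pm-\beta(P-p_\pm)+\beta b}m
=p_\pm\Big(\frac1{\vr_\pm}-\tau_\pm\Big)-\beta u_\pm+\frac{\beta b}m.\qedhere
\]
\end{proof}

\begin{propo}\label{prop:alg}
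Let $v_+<\beta<v_-$, $P>\max\{p_-,p_+\}$, $0<b<P$ and $p=P-b$. Suppose that the numbers $\tau_\pm$ and $a_\pm$ defined by \eqref{eq:tau} and \eqref{eq:a} satisfy
\begin{equation}\label{eq:ineq}
\tau_\pm>0,\qquad a_\pm>0,\qquad s(1/\tau_\pm,p)>s(\vr_\pm,p_\pm).
\end{equation}
Then there is an admissible $2$-fan subsolution. If in addition $\tau_-=\tau_+$ and $a_-=a_+$, there is an admissible $1$-fan subsolution.
\end{propo}

\begin{proof}
Since $m_->0>m_+$, the speeds $\mu_0=\beta-m_-\tau_-$, $\mu_1=\beta$, $\mu_2=\beta-m_+\tau_+$ are strictly increasing. Put the state $(1/\tau_-,\beta,p,a_-,b)$ in $\Omega_1$ and the state $(1/\tau_+,\beta,p,a_+,b)$ in $\Omega_2$. At the middle interface the quantities \eqref{eq:RH} equal $0$, $P$, $p\beta$, $0$ on both sides. At the outer interfaces the first three are continuous by Lemma \ref{l:RH}, and $ms$ increases by \eqref{eq:ineq} and the signs of $m_\pm$. If the two states coincide, we omit the middle interface.
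\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:proofA}

Take $\beta=v_M$, which lies in $(v_+,v_-)$ by \eqref{eq:standard}. Then $u_\pm\neq0$ and $h_\pm>0$ are fixed numbers, and \eqref{eq:tau}, \eqref{eq:a} with $p=P-b$ define functions $\tau_\pm(P)$ and $a_\pm(P,b)$. Lemma \ref{l:RH}, applied to the two shocks of the 1D Riemann solution, gives
\[
\tau_\pm(p_M)=\frac1{\vr_{M\pm}}>0,\qquad a_\pm(p_M,0)=0 .
\]
In particular these functions are well defined and continuous near $(P,b)=(p_M,0)$. By \eqref{eq:tau}, $\tau_\pm$ increases with $P$. Therefore
\begin{equation}\label{eq:mono}
\frac12\,a_\pm(P,0)=\frac{h_\pm}{\tau_\pm(P)}-c_vP-p_\pm
\end{equation}
is strictly decreasing near $p_M$, and so it is positive for $P$ slightly below $p_M$.

Fix such a $P$. By \eqref{eq:standard} we can take it so close to $p_M$ that $P>\max\{p_-,p_+\}$ and all the inequalities \eqref{eq:ineq} hold at $(P,0)$. Being strict, they still hold at $(P,b)$ for small $b>0$. Proposition \ref{prop:alg} gives an admissible $2$-fan subsolution, and Theorem \ref{t:cond} gives infinitely many $2$-fan solutions. \qed

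\begin{remark}
If $v_M=0$ and $c_v>\frac12$, one may even keep $P=p_M$. All densities and speeds are then those of the 1D Riemann solution, and \eqref{eq:a} becomes $a_\pm=(2c_v-1)b$. The factor $2c_v-1$ is the one that leads to the assumption $c_v>\frac12$ in \cite{AKKMM}. Lowering $P$ before choosing $b$ makes its sign irrelevant.
\end{remark}

\section{Proof of Theorem \ref{t:B}}\label{s:proofB}

The reflection $(x_2,v_2)\mapsto(-x_2,-v_2)$ preserves $1$-fan solutions and exchanges (i) and (ii), with $V$ replaced by $-V$. So it suffices to treat (i). Set
\[
\tau=\frac1{(2c_v+2)\vr_+},\qquad d_\pm=\frac1{\vr_\pm}-\tau,\qquad\text{so that}\qquad d_-\geq d_+=(2c_v+1)\tau .
\]
For $P>\max\{p_-,p_+\}$ put
\[
u_\pm=\mp\sqrt{d_\pm(P-p_\pm)},\qquad\beta=V-u_-,\qquad v_+=\beta+u_+ .
\]
Then $v_+<\beta<v_-=V$, and $v_+$ decreases continuously to $-\infty$ as $P\to\infty$. By Theorem \ref{t:cond} it is therefore enough to find an admissible $1$-fan subsolution for every large $P$.

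With this choice \eqref{eq:tau} gives $\tau_-=\tau_+=\tau$, and \eqref{eq:a} becomes
\begin{equation}\label{eq:a1}
\tau\Big(\frac{a_\pm+b}2+c_vp\Big)=\frac{d_\pm}2P+k_\pm+\ell_\pm b,\qquad
k_\pm=p_\pm\Big(\frac{c_v}{\vr_\pm}+\frac{d_\pm}2\Big),\qquad \ell_\pm=\frac{\beta d_\pm}{u_\pm}.
\end{equation}
The numbers $k_\pm>0$ do not depend on $P$, while $\ell_-\to-d_-$ and $\ell_+\to\sqrt{d_-d_+}$ as $P\to\infty$. We achieve $a_-=a_+$ by taking
\[
b=\frac{\frac12(d_--d_+)P+k_--k_+}{\ell_+-\ell_-}.
\]
For large $P$ the denominator is positive. So is the numerator, since (i) implies that either $d_->d_+$, or $d_-=d_+$ and $k_->k_+$. Furthermore
\[
\lim_{P\to\infty}\frac bP=\frac{d_--d_+}{2\big(d_-+\sqrt{d_-d_+}\big)}<\frac12 .
\]
Hence $0<b<P/2$ for large $P$. In particular $p=P-b\to\infty$ while $\tau$ is fixed, so the entropy inequalities in \eqref{eq:ineq} hold for large $P$. Finally, once $\ell_+>0$, equation \eqref{eq:a1} yields
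\[
\frac{a_++b}2+c_vp>\frac{d_+}{2\tau}P=\frac P2+c_vP>\frac b2+c_vp ,
\]
so $a_-=a_+>0$. Proposition \ref{prop:alg} provides the required subsolution. \qed

\section{Proof of Proposition \ref{prop:ci}}\label{s:ci}

We follow the Baire category method of \cite{DLSz1,DLSz2}, arranged as in \cite[Section 4]{CDK}. The geometric lemma used there is replaced by the explicit identity \eqref{eq:segment}. It expresses an idea familiar from iterative convex integration schemes: a shear wave carried by the mean flow changes the Reynolds stress by a matrix of rank one. Localizing waves by a third order potential goes back to \cite{DLSz2}.

For $z=(\vw,W)\in\R^2\times\Sz$ put
\[
R(z)=\til\vv\otimes\til\vv+\til R+W-(\til\vv+\vw)\otimes(\til\vv+\vw),\qquad
C=|\til\vv|^2+\tr\til R,\qquad A(z)=\frac{\tr R(z)}{5\sqrt C}.
\]
Then \eqref{eq:nonlin} means $R(z)=0$, and $\tr R(z)=C-|\til\vv+\vw|^2$. If $R(z)$ is positive semidefinite, then
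\begin{equation}\label{eq:bounds}
|\til\vv+\vw|^2\leq C,\qquad |R(z)|\leq\tr R(z)\leq C,
\end{equation}
so such $z$ form a bounded set. Up to a null set, $\Omega$ is a countable disjoint union of open cubes, and uniformly bounded solutions for the individual cubes can be added. We may thus assume that $\Omega$ is bounded.

Let $\mathcal U$ be the open set of all $z$ for which $R(z)$ is positive definite. Let $X_0$ be the set of solutions $z\in\DC(\Omega;\R^2\times\Sz)$ of \eqref{eq:lin} with values in $\mathcal U$. Note that $0\in X_0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\medskip
\emph{Step 1: one wave.} Fix a point $z=(\vw,W)\in\mathcal U$ and put $\vv=\til\vv+\vw$. Let $\ve$ be a unit eigenvector for the largest eigenvalue of $R(z)$, which is at least $\frac12\tr R(z)$. Define the unit vector $\vn$ by $\ve=(-n_2,n_1)$, and set
\[
\zeta=\big(\ve,\ (\vv\cdot\vn)(\ve\otimes\vn+\vn\otimes\ve)\big)\in\R^2\times\Sz .
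\]
Expanding $\vv=(\vv\cdot\ve)\ve+(\vv\cdot\vn)\vn$, we find
\begin{equation}\label{eq:segment}
R(z+\sigma\zeta)=R(z)-(2\sigma\,\vv\cdot\ve+\sigma^2)\,\ve\otimes\ve .
\end{equation}
If $|\sigma|\leq A(z)$, then by \eqref{eq:bounds} the bracket is at most $(\frac25+\frac1{25})\tr R(z)<\frac12\tr R(z)$. Hence
\begin{equation}\label{eq:inU}
z+\sigma\zeta\in\mathcal U\qquad\text{for }|\sigma|\leq A(z).
\end{equation}

For $\phi\in\DC(\Omega)$ the field $\vg=(-\partial_2\phi,\partial_1\phi)$ is divergence free. Consequently
\[
\mathcal L\phi=\big(\Delta_{\vx}\vg,\ -\partial_t(\Grad\vg+\Grad\vg^T)\big)
\]
takes values in $\R^2\times\Sz$ and solves \eqref{eq:lin}. For $\chi\in\DC(\Omega)$ and the phase $\theta=\vn\cdot(\vx-t\vv)$, differentiation gives
\begin{equation}\label{eq:wave}
\mathcal L\big(k^{-3}\chi\cos k\theta\big)=\chi\sin(k\theta)\,\zeta+O(1/k)\qquad\text{uniformly as }k\to\infty .
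\end{equation}

\medskip
\emph{Step 2: for every $z\in X_0$ there are $z_k\in X_0$ with}
\begin{equation}\label{eq:gain}
z_k\rightharpoonup z\ \text{ in }L^2(\Omega),\qquad\liminf_{k\to\infty}\|z_k-z\|\geq\tfrac14\|A(z)\| .
\end{equation}
For $y\in\Omega$ let $A_y=A(z(y))>0$, and let $\zeta_y$, $\theta_y$ be given by Step 1 at the point $z(y)$. By \eqref{eq:inU} and continuity, every sufficiently small closed ball $B\subset\Omega$ centered at $y$ satisfies
\begin{equation}\label{eq:ball}
z(B)+[-A_y,A_y]\,\zeta_y\subset\mathcal U,\qquad A(z)^2\leq2A_y^2\ \text{ on }B .
\end{equation}
By Vitali's covering theorem there are finitely many disjoint such balls $B_j$, with centers $y_j$, whose union carries at least half of $\int_\Omega A(z)^2$. Choose smooth functions $\chi_j$ supported in the interior of $B_j$ with $0\leq\chi_j\leq A_{y_j}$ and $\int\chi_j^2\geq\frac12A_{y_j}^2|B_j|$. Put
\[
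z_k=(\vw_k,W_k)=z+\sum_j\mathcal L\big(k^{-3}\chi_j\cos k\theta_{y_j}\big).
\]
The set on the left of the inclusion in \eqref{eq:ball} is compact, so \eqref{eq:wave} shows that $z_k\in X_0$ for large $k$. By \eqref{eq:wave} and the Riemann--Lebesgue lemma, $z_k\rightharpoonup z$ and
\[
\lim_{k\to\infty}\|\vw_k-\vw\|^2=\frac12\sum_j\int\chi_j^2\geq\frac18\sum_j\int_{B_j}A(z)^2\geq\frac1{16}\|A(z)\|^2 .
\]
This proves \eqref{eq:gain}.

\medskip
\emph{Step 3: conclusion.} Let $X$ be the weak closure of $X_0$ in $L^2(\Omega)$. With the weak topology it is a compact metrizable space, and we fix a metric on it. Its elements, extended by zero, are bounded and solve \eqref{eq:lin}. The function $\|\cdot\|^2$ is a pointwise limit of continuous functions on $X$, namely of the partial sums in Parseval's identity. By Baire's theorem its points of continuity form a dense set $G\subset X$.

Let $z\in G$. Every sequence in $X$ that converges weakly to $z$ converges strongly, because the norms converge. Take $z^n\in X_0$ with $z^n\rightharpoonup z$. By Step 2 there are $\hat z^n\in X_0$, at distance at most $1/n$ from $z^n$ in $X$, with
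\[
\|\hat z^n-z^n\|\geq\tfrac15\|A(z^n)\| .
\]
Both sequences converge strongly to $z$, so $\|A(z^n)\|\to0$. By \eqref{eq:bounds} also $\|R(z^n)\|\to0$, and hence $R(z)=0$ a.e.\ in $\Omega$. Thus every element of $G$ has the required properties.

If the dense set $G$ were finite, it would equal $X$ and contain $0$. This is impossible, since $R(0)=\til R\neq0$. \qed

\end{document}
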